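\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
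\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Likely intersections in semiabelian varieties]{Likely intersections in semiabelian varieties of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a geometrically non-degenerate subvariety of a semiabelian variety $G$ over an algebraically closed field of any characteristic, and let $H$ be an algebraic subgroup with $\dim H+\dim W\geq\dim G$. We prove that the cosets of $H$ that miss $W$ all lie in one hypersurface, of degree bounded in terms of $G$ and $\deg W$. It follows that every coset of a connected $H$ meets $W$, unless $H$ lies in one of finitely many proper subgroups. Dill and Gallinaro proved the latter statement for tori in characteristic zero and asked about positive characteristic and about semiabelian varieties. We also count the intersection points. In characteristic zero we give a polynomial bound for tori and extend their theorem on torsion cosets to semiabelian varieties.
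\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field of any characteristic and let $G$ be a semiabelian variety of dimension $n\geq1$ over $K$, written additively. Algebraic subgroups are reduced, but need not be connected. An irreducible closed subvariety $W\subseteq G$ is \emph{geometrically non-degenerate}, or \emph{non-degenerate} for short, if its image in $G/J$ has dimension $\min\{\dim W,\,n-\dim J\}$ for every algebraic subgroup $J$. Such a $W$ meets a general coset of any algebraic subgroup $H$ with $\dim H+\dim W\geq n$. This paper is about the cosets that it does not meet.

For $G=\Gm^n$ in characteristic zero, Dill and Gallinaro \cite[Theorem 1.1]{DG} showed that the subtori $H$ for which such a coset exists are contained in finitely many proper subtori, depending on $W$. They left open whether this holds in positive characteristic, and whether it holds in semiabelian varieties. We answer both questions. Our results are uniform in $W$ and allow a hypersurface to be removed from $W$.

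We fix a projective embedding of $G$ as in Subsection \ref{subsec:semiab}; for $\Gm^n$ it is the usual embedding in $\PP^n$. A \emph{hypersurface of degree at most $C$} is the zero set in $G$, possibly empty, of a form of degree at most $C$ that does not vanish identically on $G$. A \emph{pair $(W,Z)$ of degree at most $\Delta$} consists of an irreducible closed subvariety $W$ and a hypersurface $Z\not\supseteq W$, both of degree at most $\Delta$. We call the pair non-degenerate if $W$ is.

\begin{thm}\label{thm:main}
For every $\Delta\geq1$ there is a finite set $\mathcal H$ of proper connected algebraic subgroups of $G$ with the following property. If $(W,Z)$ is a non-degenerate pair of degree at most $\Delta$ and $H$ is a connected algebraic subgroup with $\dim H+\dim W\geq n$, then
\begin{enumerate}
\item[(i)] every coset of $H$ meets $W\setminus Z$, or
\item[(ii)] $H$ is contained in a member of $\mathcal H$.
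\end{enumerate}
\end{thm}

We deduce this from a statement that has no exceptional subgroups. When $\dim H+\dim W=n$, let $\nu(z)$ be the number of isolated points of $(W\setminus Z)\cap(z+H)$, counted without multiplicity, and let $\nu$ be its value for general $z$. For $0<\epsilon\leq1$ put
\[
\Sigma_\epsilon=\{z\in G(K)\mid \nu(z)\leq(1-\epsilon)\nu\}.
\]

\begin{thm}\label{thm:degree}
For every $\Delta\geq1$ there is a constant $C=C(G,\Delta)$ such that the following hold for every non-degenerate pair $(W,Z)$ of degree at most $\Delta$ and every algebraic subgroup $H$.
\begin{enumerate}
\item[(a)] If $\dim H+\dim W\geq n$, then the complement of $(W\setminus Z)+H$ in $G$ is contained in a hypersurface of degree at most $C$.
\item[(b)] If $\dim H+\dim W=n$ and $0<\epsilon\leq1$, then $\Sigma_\epsilon$ is contained in a hypersurface of degree at most $C/\epsilon$.
\end{enumerate}
\end{thm}

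For tori, the conclusion of (a) characterizes non-degeneracy, and the dependence on $\epsilon$ in (b) is optimal; see Remark \ref{rem:sharp}. By Lemma \ref{lem:finite} below, part (b) refines Theorem \ref{thm:main} in complementary dimension. If $\mathcal H$ may also depend on $\epsilon$, then in case (i) every coset contains more than $(1-\epsilon)\nu$ isolated points of the intersection.

\subsection{Likely intersections}

Much of the work on likely intersections concerns the union of all intersections of a given kind, and shows that it is dense or describes its typical points; see for instance \cite{ES,BBDU}. The problem of showing that each individual intersection is non-empty was taken up in \cite{DG}. The alternative in Theorem \ref{thm:main} has the same shape as the one in the toric Bertini theorem of Fuchs, Mantova and Zannier \cite{FMZ}, which concerns irreducibility.

The proof in \cite{DG} uses tropical geometry to find a Euclidean ball of fixed radius in a translate of $W+H$, and then equidistribution on the compact torus. It therefore needs the complex numbers. For curves, an argument of Campagna and Dill based on the Mason--Stothers theorem is also reported there. For abelian varieties and $Z=\emptyset$, Theorem \ref{thm:main} is immediate from properness, but that argument fails once $Z$ is removed.

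\subsection{Bounded height and Ax's theorem}

We need two consequences of non-degeneracy. The first is a height inequality over function fields, Theorem \ref{thm:height}. It is a geometric analogue of the inequalities behind the bounded height theorems of Habegger \cite{HabT,HabA} and K\"uhne \cite{Kuh}, and we borrow from Habegger the idea of letting subgroups converge to a real limit. Those proofs apply Ax's theorem \cite{Ax} to complex analytic subgroups. In its place we use an auxiliary function, in the spirit of algebraicity criteria such as those of \cite{Bost}, and this works in every characteristic.

The second consequence is a bound for the inseparability of $W\to G/H$. It comes from a version of Ax's theorem for formal subgroups in positive characteristic, Proposition \ref{prop:formal}, which we do not claim as new. Kowalski proved it for tori and announced a theorem for all algebraic groups \cite[Proposition 2.2 and Theorem 6.1]{Kow26}. He also applies it to $p$-adic limits of subtori, much as we do. We include a proof of the case that we need. Its descent of linear relations to the constants goes back to \cite{Kow19}.

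\subsection{Strategy of the proofs}

Suppose that $\dim H+\dim W=n$. After an inseparable isogeny of bounded degree, the map $W\to G/H$ is \'etale on an affine open set $U$ of bounded complexity. As a general point $g$ tends to $z$, some of the $\nu$ points of $U\cap(g+H)$ may leave $U$. Newton's method shows that each point that leaves does so at a definite speed, independent of $H$. Hence the symmetric functions of the $\nu$ points have a polar divisor $D$ whose multiplicity at $z$ is $\gg\nu-\nu(z)$. The height inequality gives $\deg D\ll\nu$. Finally, the points at which a divisor has multiplicity comparable to its degree lie in a hypersurface of bounded degree.

\subsection{Applications}

The first application extends \cite[Theorem 1.2]{DG} from tori to semiabelian varieties. It is shown in \cite{DG} that the restriction on the characteristic is necessary.

\begin{thm}\label{thm:torsion}
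Let $\ch K=0$ and let $(W,Z)$ be a non-degenerate pair. There is a finite set $\mathcal G$ of proper algebraic subgroups of $G$ with the following property. If $H$ is a connected algebraic subgroup with $\dim H+\dim W\geq n$ and $\zeta$ is a torsion point, then $\zeta+H$ meets $W\setminus Z$ or is contained in a member of $\mathcal G$.
\end{thm}

In the setting of \cite{DG}, the method gives a polynomial bound.

\begin{thm}\label{thm:effective}
Let $\ch K=0$ and $G=\Gm^n$. Then Theorem \ref{thm:degree} holds with
\[
C=c(n)\,\Delta^{(n+1)^2/4+2},
\]
where $c(n)$ is effectively computable. In Theorem \ref{thm:main}, one can take for $\mathcal H$ the set of identity components of the groups $\{x^u=1\}$ with $0<|u|_\infty\leq C$.
\end{thm}

It also gives an estimate with no hypothesis on $W$.

\begin{thm}\label{thm:arbitrary}
Let $\ch K=0$. There is $C=C(G,\Delta)$ with the following property. For every pair $(W,Z)$ of degree at most $\Delta$, degenerate or not, and every algebraic subgroup $H$ with $\dim H+\dim W=n$ and $\nu>0$, the set $\Sigma_\epsilon$ is contained in a hypersurface of degree at most $C\deg H/(\epsilon\nu)$.
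\end{thm}

Some questions remain. Outside the setting of Theorem \ref{thm:effective}, our constants come from compactness and are not explicit. The best exponent in that theorem is at least $n-1$ (Remark \ref{rem:sharp}), and we do not determine it. Nor do we classify, for degenerate $W$, the subgroups all of whose cosets meet $W$.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects facts on semiabelian varieties, ultraproducts and heights. Section \ref{sec:nondeg} derives the two consequences of non-degeneracy. Section \ref{sec:count} contains the counting argument and the proofs of Theorems \ref{thm:main} and \ref{thm:degree}. The applications are proved in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semiabelian varieties}\label{subsec:semiab}

Write $G$ as an extension
\[
0\to\Gm^r\to G\xrightarrow{\ \rho\ }A\to0
\]
with $A$ abelian. Let $M=\mathbb Z^r$ be the character group of $\Gm^r$, with standard basis $u_1,\dots,u_r$. Decomposing by weights gives $\rho_*\cO_G=\bigoplus_{u\in M}Q_u$ with $Q_u\in\operatorname{Pic}^0(A)$.

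For a finite non-empty $S\subseteq M$, let $\PP_S\to A$ be the bundle of rank one quotients of $\bigoplus_{u\in S}Q_u$. Translations preserve the weights, so $G$ acts on $\PP_S$ and the natural map $\iota_S\colon G\to\PP_S$ is equivariant. For a line bundle $\beta$ on $A$ we have
\begin{equation}\label{eq:sections}
H^0(\PP_S,\cO(1)\otimes\beta)=\bigoplus_{u\in S}H^0(A,\beta\otimes Q_u)\subseteq H^0(G,\rho^*\beta).
\end{equation}
For $S=\{0,u_1,\dots,u_r\}$ we obtain a smooth compactification $\overline G$ of $G$. We embed it by $\cL=\cO(1)\otimes L$, where $L$ is a fixed, sufficiently ample line bundle on $A$.

A connected algebraic subgroup of $G$ is semiabelian and is the closure of its torsion points. So no new ones appear over an extension of $K$. Each is determined by its maximal subtorus and its image in $A$, so there are only countably many. An irreducible subvariety $V$ \emph{generates} $J$ if $J$ is the smallest algebraic subgroup with a coset containing $V$. This $J$ is connected.

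\begin{lem}\label{lem:nondeg}
Let $K\subseteq k\subseteq k'$ be algebraically closed fields and let $W\subseteq G_k$ be non-degenerate. Let $V\subseteq W_{k'}$ be irreducible, of positive dimension, and not contained in a proper subvariety of $W$ defined over $k$. If $V$ generates $J$, then $W\to G/J$ is dominant and
\[
\dim V+\codim W\leq\dim J.
\]
\end{lem}

\begin{proof}
The variety $V$ lies in a fibre of $W\to G/J$ and meets the open set on which the fibres have minimal dimension. So the image of $W$ has dimension at most $\dim W-\dim V<\dim W$. By non-degeneracy, its dimension is $n-\dim J$.
\end{proof}

The next lemma is essentially the theorem of Igusa and Serre on differentials and the Albanese map \cite{Serre}.

\begin{lem}\label{lem:span}
Suppose that $V$ generates $G$. There is a purely inseparable isogeny $\psi\colon G_1\to G$ such that $V_1=\psi^{-1}(V)_{\mathrm{red}}$ maps birationally onto $V$, and no non-zero invariant $1$-form on $G_1$ restricts to zero on the smooth locus of $V_1$. In characteristic zero, $\psi$ can be taken to be the identity.
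\end{lem}

\begin{proof}
The sum map $V^n\to G$ is dominant. In characteristic zero it is generically smooth, and the claim follows.

In characteristic $p$, consider the purely inseparable isogenies for which $V_1\to V$ is birational. The sum map factors rationally through each of them. Their degrees are therefore bounded, since the algebraic closure of $K(G)$ in $K(V^n)$ is finite over $K(G)$. Take one of maximal degree and rename $(G_1,V_1)$ as $(G,V)$.

Let $\mathfrak u$ be the space of invariant forms that restrict to zero on $V$. It is stable under the Cartier operator, so $\mathfrak u^\perp\subseteq\Lie G$ is a restricted subalgebra. Let $G'$ be the quotient of $G$ by the corresponding subgroup scheme of height one. Frobenius factors as $G\to G'\to G^{(p)}$, and the second map has degree $p^{\dim\mathfrak u}$. The map $V\to G'$ has zero differential, so its image has function field $K(V)^p$ and maps birationally onto $V^{(p)}$. After undoing the Frobenius twist, maximality gives $\mathfrak u=0$.
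\end{proof}

We shall use the following inequality of Waldschmidt--Skoda type.

\begin{lem}\label{lem:mult}
Let $D$ be an effective divisor on $\overline G$ and let $\mu>0$. The set of $z\in G(K)$ with $\mult_zD\geq\mu$ is contained in a hypersurface of degree at most $n\deg D/\mu$.
\end{lem}

\begin{proof}
We may assume that $\mu$ is an integer. Spaces of forms of given degree are finite-dimensional, so it suffices to treat a finite set of such points. Push $D$ forward by a finite linear projection $\overline G\to\PP^n$. The result is given by a form $F$ of degree $\deg D$. By the projection formula, $F$ vanishes to order at least $\mu$ at the images of the points.

Let $I$ be the homogeneous ideal of these images. By \cite{ELS,HH}, the symbolic power $I^{(n\mu)}$ is contained in $I^\mu$, in any characteristic. So $F^n\in I^\mu$, and $I$ contains a non-zero form of degree at most $n\deg D/\mu$. Pull it back to $G$.
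\end{proof}

\subsection{Ultraproducts}

We fix a non-principal ultrafilter on $\mathbb N$. Limits and the words ``almost all'' refer to it. Let $k_i\supseteq K$ be algebraically closed fields with ultraproduct $k^*$. Irreducible subvarieties $W_i\subseteq G_{k_i}$ of bounded degree have an ultraproduct $W\subseteq G_{k^*}$, which is irreducible. For a fixed $J$, the images of $W$ and of almost all $W_i$ in $G/J$ have the same dimension. So $W$ is non-degenerate if the $W_i$ are.

\begin{lem}\label{lem:finite}
Given $C$, the connected algebraic subgroups that have a coset inside a hypersurface of degree at most $C$ are contained in finitely many proper connected algebraic subgroups.
\end{lem}

\begin{proof}
List the proper connected algebraic subgroups as $J_1,J_2,\dots$. If the lemma fails, choose $H_i$ as in the statement and contained in none of $J_1,\dots,J_i$. The ultraproduct of the groups $H_i(K)$ is divisible, and it is not Zariski dense in $G$ over the ultrapower of $K$. Its closure is thus a proper connected subgroup $J_l$. Then $H_i\subseteq J_l$ for almost all $i$, a contradiction.
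\end{proof}

\subsection{Heights}\label{subsec:heights}

Let $\KK$ be an algebraic closure of the function field of a curve over an algebraically closed field $k'\supseteq K$. Let $\cM$ be a line bundle on a projective $k'$-variety $X$. A point $P\in X(\KK)$ is a map to $X$ from a finite cover of the curve. Its height $h_\cM(P)$ is the degree of the pull-back of $\cM$, divided by the degree of the cover. Sums $\sum_v$ over the places of the cover are normalized in the same way.

We write $h$ for $h_{\cO(1)}$ on projective space and for $h_\cL$ on $G$. The latter is invariant under translation by $G(k')$. For $\beta\in\NS(A)_\RR$ and $P\in G(\KK)$ we write $h_\beta(P)$ for $h_\beta(\rho(P))$.

Since $A$ is proper, at each place $v$ a point $P$ of $G$ is the sum of an integral point and a point of $\Gm^r$. Let $\tau_v(P)\in\RR^r$ be the valuation of the latter. The map $\tau_v$ is additive, and functorial in $G$. A local generator of $Q_u$ takes at $P$ a value of valuation $\langle u,\tau_v(P)\rangle$. Therefore
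\[
h_{\cO(1)}(\iota_S(P))=\sum_v\max_{u\in S}\langle-u,\tau_v(P)\rangle.
\]
For $S=\{u\}$ this gives $\sum_v\langle u,\tau_v(P)\rangle=0$. Define a seminorm on $M_\RR$ by
\[
\|u\|_P=\sum_v|\langle u,\tau_v(P)\rangle|.
\]
Then $\|u_l\|_P\leq2h(P)$ and $h_L(P)\leq h(P)$.

Let $M_0\subseteq M_\RR$ be a subspace with orthonormal basis $(w_j)$. For $0<\delta\leq1\leq N$ put
\[
S=S(M_0,N,\delta)=\{u\in M\mid |u|\leq N,\ \dist(u,M_0)\leq\delta\}.
\]
A symmetric convex body in $\RR^r$ contains at least $2^{-r}$ times its volume in lattice points. Together with the formula for the height, this gives
\begin{equation}\label{eq:slab}
\begin{aligned}
\#S&\gg_r N^{\dim M_0}\delta^{\codim M_0},\\
h_{\cO(1)}(\iota_S(P))&\leq N\sum_j\|w_j\|_P+\delta\sum_l\|u_l\|_P.
\end{aligned}
\end{equation}

We also need limits of heights, as in the theory of globally valued fields \cite{GVF}. Take a sequence of fields $\KK_i$ as above, and multiply all heights on $\KK_i$ by a positive constant depending on $i$. Passing to the limit defines a height on the ultraproduct, with values in $[0,\infty]$. The elements of finite height form an algebraically closed field $\FF$. Those of height zero form an algebraically closed subfield $\FF_0$, which contains the ultraproduct of the constant fields. For $P\in G(\FF)$ we define $\|\cdot\|_P$ as a limit too.

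Weil's height machine \cite[Theorem B.3.2]{HS} applies to the $\FF$-points of projective varieties over $\FF_0$. Its error terms are bounded by multiples of heights of elements of $\FF_0$, so they all vanish. Thus $h_\cM(P)$ is additive and functorial in $\cM$. If $\sigma_0,\dots,\sigma_l$ are sections of $\cM$ over $\FF_0$, not all zero at $P$, then
\begin{equation}\label{eq:machine}
h(\sigma_0(P):\dots:\sigma_l(P))\leq h_\cM(P),
\end{equation}
with equality if they generate $\cM$. Ample classes have non-negative height, and hence so do nef classes. In particular, $h_\cM$ depends only on the numerical class of $\cM$. Big classes have non-negative height at generic points.

\begin{lem}\label{lem:system}
Let $X$ be an irreducible subvariety of projective space, of dimension $e\geq1$, over an algebraically closed subfield $k$ of $\FF_0$. Let $P\in X(\FF)$ be generic over $k$, with $h(P)>0$. Let $E\subseteq H^0(X,\cO(N))$ be a non-zero $k$-subspace, and let $B$ be the height of the point obtained by evaluating a basis of $E$ at $P$. Then
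\[
\dim E\leq e\Bigl(1+\frac{B}{h(P)}\Bigr)(N+1)^{e-1}\deg X+e.
\]
The same holds with $(\KK,k')$ in place of $(\FF,\FF_0)$.
\end{lem}

\begin{proof}
Let $E'$ be spanned by the products of elements of $E$ with linear forms. It defines a birational map. Resolve its base locus, and let $\cM$ be the line bundle that it generates. Then $h_\cM(P)=B+h(P)$. An irreducible variety spanning a projective space has degree larger than its codimension, so
\[
\dim E\leq\dim E'\leq\cM^e+e.
\]
Since $\cM$ is nef and $\cO(N+1)\otimes\cM^{-1}$ is effective, $\cM^{e-1}\cdot\cO(1)\leq(N+1)^{e-1}\deg X$.

For rational $t>h_\cM(P)/h(P)$, the class $\cM-t\cO(1)$ has negative height at $P$, so it is not big. Siu's inequality \cite[Theorem 2.2.15]{Laz}, whose proof is valid in any characteristic, then gives $\cM^e\leq et\,\cM^{e-1}\cdot\cO(1)$. The lemma follows.
\end{proof}

\section{Consequences of geometrical non-degeneracy}\label{sec:nondeg}

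In each subsection we prove a dimension inequality of the kind found by Ax and compare it with Lemma \ref{lem:nondeg}.

\subsection{Formal subgroups and transversality}

In this subsection $\ch K=p>0$. A \emph{formal subgroup} is a closed formal subgroup $\cF$ of the completion of $G$ at $0$. Since $K$ is perfect, $\cF_{\mathrm{red}}$ is a smooth formal subgroup of the same dimension. We write $\cF_j$ for the kernel of the $j$-th power of Frobenius on $\cF$. It is a finite subgroup scheme of $G$. If $\cF$ is smooth, then Frobenius identifies $\cF/\cF_j$ with $\cF^{(p^j)}$.

\begin{prop}\label{prop:formal}
Let $y\in\cF(K[[t]])$ be a non-constant arc, let $V$ be its Zariski closure in $G$, and let $J$ be the group that $V$ generates. Then $\dim V+\dim\cF>\dim J$.
\end{prop}

\begin{proof}
Intersecting $\cF$ with $J$, we may assume that $J=G$. Let $\psi$ be as in Lemma \ref{lem:span}. The arc lifts to $V_1$, because $V_1\to V$ is finite and birational. Replace $G,V,\cF$ by $G_1,V_1,\psi^{-1}(\cF)_{\mathrm{red}}$. Now $\cF$ is smooth, and no non-zero invariant form restricts to zero on $V$. Let $\Omega$ be the space of invariant $1$-forms that annihilate $\Lie\cF$. Suppose for a contradiction that $\dim V\leq\dim\Omega$.

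Let $y_j$ be the image of $y$ in $G/\cF_j$, and let $E_j\subseteq K((t))$ be the field generated over $K$ by its coordinates. These fields decrease and have transcendence degree $\dim V$. As $y_j$ lies in $\cF/\cF_j$, we have $E_j\subseteq K((t^{p^j}))$. The map
\[
\Lie G/\Lie\cF\to\Lie(G/\cF_j)/\Lie(\cF/\cF_j)
\]
is injective, since $\cF$ is the preimage of $\cF/\cF_j$. It is then bijective, by dimension. So each $\omega\in\Omega$ descends uniquely to an invariant form on $G/\cF_j$ that vanishes on $\cF/\cF_j$. Pulling back by $y_j$ gives a linear map
\[
\Omega\otimes_KE_j\to\Omega^1_{E_j/K}.
\]
Let $R_j$ be its kernel. Then $R_{j+1}\subseteq R_j$.

Let $q$ be the largest power of $p$ with $E_j\subseteq K((t^q))$. The derivation $d/d(t^q)$ is non-zero on $E_j$. It annihilates the image of $\Omega$, because $y_j$ is a point of $\cF/\cF_j$ with values in $K[[t^q]]$. That image therefore spans a space of dimension less than $\dim V$, and $R_j\neq0$.

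The spans of the $R_j$ in $\Omega\otimes_KK((t))$ thus stabilize at a non-zero subspace. Its reduced echelon basis has entries in $\bigcap_jK((t^{p^j}))=K$. So $R_0$ contains a non-zero element of $\Omega$. This is an invariant form that restricts to zero on $V$, a contradiction.
\end{proof}

We identify the tangent spaces of $G$ with $\Lie G$. A subspace of $\Lie G$ is \emph{transversal} to a subvariety if it is complementary to the tangent space at a general point of that subvariety.

\begin{prop}\label{prop:transversal}
Let $W$ be non-degenerate and let $\cF$ be a smooth formal subgroup of dimension $\codim W$. For large $j$, the space $\Lie(\cF/\cF_j)$ is transversal to the image $W_j$ of $W$ in $G/\cF_j$.
\end{prop}

\begin{proof}
Let $w$ be a generic point of $W$ with values in an algebraically closed extension of $K$, and work over that field. Let $\mathcal X$ be the intersection of $\cF$ with the completion of $W-w$ at $0$. If $\mathcal X$ had positive dimension, it would contain a non-constant arc. With $V$ the Zariski closure of this arc, Proposition \ref{prop:formal} would contradict Lemma \ref{lem:nondeg} applied to $V+w$. So $\mathcal X$ is finite, and $\mathcal X\subseteq\cF_j$ for large $j$.

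Let $w_j$ be the image of $w$, and let $\mathcal X_j$ be the intersection of $\cF/\cF_j$ with the completion of $W_j-w_j$. In the completion of $W-w$, both $\mathcal X_j$ and the reduced origin have preimage $\mathcal X$. As $W\to W_j$ is flat at the generic point $w$, the scheme $\mathcal X_j$ is the reduced origin. This is the required transversality.
\end{proof}

\subsection{A height inequality}

The characteristic is again arbitrary, and $\FF_0\subseteq\FF$ are as in Subsection \ref{subsec:heights}. We write $\vol(\beta)$ for the top self-intersection number of a nef class. The following notion replaces the condition of lying in an analytic subgroup of dimension $s$.

\begin{defn}
A point $P\in G(\FF)$ is \emph{$s$-thin} if there are integers $s_1,s_2\geq0$ with $s_1+s_2\leq s$ such that:
\begin{enumerate}
\item $\|\cdot\|_P$ vanishes on a subspace $M_0\subseteq M_\RR$ of codimension at most $s_1$;
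\item there is a nef class $\alpha\in\NS(A)_\RR$ with $h_\alpha(P)=0$ and $\vol(N\alpha+L)\gg N^{\dim A-s_2}$ as $N\to\infty$.
\end{enumerate}
\end{defn}

This does not depend on the choice of $L$. Adding a point of $G(\FF_0)$ to $P$ changes neither $\|\cdot\|_P$ nor the numbers $h_\beta(P)$. Dividing $P$ by a positive integer $m$ divides them by $m$ and by $m^2$ respectively.

\begin{lem}\label{lem:restrict}
If an $s$-thin point $P$ lies in a connected algebraic subgroup $J$, then it is $s$-thin as a point of $J$.
\end{lem}

\begin{proof}
By functoriality of $\tau_v$, the value $\|u\|_P$ depends only on the restriction of $u$ to the maximal torus of $J$. So the image of $M_0$ satisfies (1).

Put $A_1=\rho(J)$, choose a complement $A_2$, and pull $\beta=N\alpha+L$ back to $A_1\times A_2$. We have
\[
\beta+(1,-1)^*\beta=2(\beta|_{A_1}\boxplus\beta|_{A_2}),
\]
and both terms on the left are nef. Hence
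\[
N^{\dim A-s_2}\ll\vol(\beta|_{A_1})\vol(\beta|_{A_2})\ll N^{\dim A_2}\vol(\beta|_{A_1}).
\]
The abelian quotient of $J$ maps isogenously onto $A_1$. So the pull-back of $\alpha$ satisfies (2).
\end{proof}

\begin{prop}\label{prop:thin}
Let $P\in G(\FF)\setminus G(\FF_0)$ be $s$-thin, let $V$ be its Zariski closure over $\FF_0$, and let $J$ be the group that $V$ generates. Then $\dim V+s>\dim J$.
\end{prop}

\begin{proof}
After subtracting a point of $V(\FF_0)$ and applying Lemma \ref{lem:restrict}, we may assume that $J=G$. Suppose for a contradiction that $e=\dim V\leq n-s$.

Take $\psi\colon G_1\to G$ and $V_1$ from Lemma \ref{lem:span}, applied over $\FF_0$. Let $P_1\in V_1(\FF)$ be the point above $P$. Let $\mathfrak n\subseteq(\Lie G_1)^\vee\otimes\FF$ be the annihilator of the tangent space of $V_1$ at $P_1$. Using a basis of $\Lie G_1$ over $\FF_0$, we give each non-zero form on $\Lie G_1$ the projective height of its coefficients.

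We shall show that $\mathfrak n$ contains non-zero elements of arbitrarily small height. By countable saturation of the ultraproduct, it then contains one of height zero, which after scaling is defined over $\FF_0$. As $P_1$ is generic in $V_1$ over $\FF_0$, this is an invariant form that restricts to zero on $V_1$. That contradicts the choice of $\psi$.

Let $m$ be a positive integer that is invertible in $K$. Choose $P_1'\in G_1(\FF)$ with $mP_1'=P_1$ and put $P'=\psi(P_1')$. Let $V_1'$ and $V'$ be the closures of these points over $\FF_0$. Both have dimension $e$. Multiplication by $m$ is \'etale, so $\mathfrak n$ is also the conormal space of $V_1'$ at $P_1'$. Below, the constants $c_0,c_1,c_2$ are independent of $m$ and of the positive integer $N$.

\emph{Step 1: a large linear system of small height.} The ample cone of $A$ is open. So for a suitable $c_0$ and every $N$, there is a line bundle $\beta_N$ such that
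\[
\beta_N-(N\alpha+L)\quad\text{and}\quad(N\alpha+c_0L)-\beta_N
\]
are nef. Let $S=S(M_0,N,1)$ and $\cM=\cO(1)\otimes\beta_N$ on $\PP_S$. Let $E$ be the space of sections of $\cM$ over $\FF_0$. By \eqref{eq:sections}, \eqref{eq:slab} and Riemann--Roch on $A$,
\[
\dim E=\#S\cdot\frac{\vol(\beta_N)}{(\dim A)!}\gg N^{n-s}\geq N^e.
\]
By \eqref{eq:slab} and thinness,
\begin{equation}\label{eq:small}
h_\cM(\iota_S(P'))\leq\sum_l\|u_l\|_{P'}+c_0h_L(P')\leq c_1/m.
\end{equation}

\emph{Step 2: an auxiliary section.} For a large integer $c_2\geq2r$, the line bundle $L^{c_2N}\otimes\beta_N^{-1}\otimes Q_{(N,\dots,N)}$ is globally generated. Multiplication by one of its sections, chosen non-zero at $\rho(P')$, embeds $E$ in $H^0(\overline G,\cL^{c_2N})$. Apply Lemma \ref{lem:system} to the closure of $V'$, using \eqref{eq:machine} and \eqref{eq:small}. It shows that the restriction of $E$ to $V'$ has dimension $O_m(N^{e-1})$. So for large $N$ there is a non-zero $\sigma\in E$ that vanishes on $V'$.

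\emph{Step 3: its leading form.} Let $X$ be the closure of $\iota_S(V')$. Pull $\sigma$ back by the action
\[
X\times G_1\to\PP_S,\qquad(x,y)\mapsto\psi(y)\cdot x.
\]
The result is non-zero and vanishes along $X\times\{0\}$, say to order exactly $\ell\geq1$. Its leading term is a non-zero element of $H^0(X,\cM)\otimes\Sym^\ell(\Lie G_1)^\vee$. Evaluating at the generic point $\iota_S(P')$ gives a non-zero form $F$ of degree $\ell$ on $\Lie G_1$. By \eqref{eq:machine} and \eqref{eq:small}, $h(F)\leq c_1/m$.

The form $F$ is the leading form of $\psi^*\sigma$ at $P_1'$. This point is generic, hence smooth, on $V_1'$. So near it $\psi^*\sigma$ lies in the $\ell$-th power of the ideal of $V_1'$, and $F\in\Sym^\ell\mathfrak n$.

Suppose that $\ell>1$. If $F$ has a non-zero partial derivative, replace $F$ by it. Otherwise $\ch K=p>0$ and $F$ is a $p$-th power, and we replace $F$ by its $p$-th root. Both operations keep $F$ in $\Sym\mathfrak n$, lower its degree to a positive value, and do not increase its height. We end with a non-zero element of $\mathfrak n$ of height at most $c_1/m$. Since $m$ can be arbitrarily large, the proof is complete.
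\end{proof}

\begin{thm}\label{thm:height}
There is $c=c(G,\Delta)$ with the following property. Let $K\subseteq k\subseteq k'$ be algebraically closed and let $\KK/k'$ be as in Subsection \ref{subsec:heights}. Let $W\subseteq G_k$ be non-degenerate of degree at most $\Delta$, and let $H$ be an algebraic subgroup with $\dim H\leq\codim W$. If $x\in W(\KK)$ is generic over $k$ and $g\in x+H(\KK)$, then
\[
h(x)\leq c\,h(g).
\]
\end{thm}

\begin{proof}
Translating $g$ by a constant point, we may assume that $H$ is connected. Suppose that there are data $k_i,\KK_i,W_i,H_i,x_i,g_i$ with $h(x_i)>i\,h(g_i)$. Scale the heights so that $h(x_i)=1$, and form $\FF_0\subseteq\FF$. The ultraproduct $W$ is non-degenerate and defined over $k^*\subseteq\FF_0$. The point $x=(x_i)$ is generic in $W$ over $k^*$ and has height $1$.

We claim that $x$ is $(\codim W)$-thin. We may assume that the maximal torus of $H_i$ and its image $A_i$ in $A$ have dimensions $s_1$ and $s_2$ independent of $i$.

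Let $M_i\subseteq M_\RR$ be spanned by the characters that are trivial on the maximal torus of $H_i$. For $u\in M_i$ we have $\|u\|_{x_i}=\|u\|_{g_i}\leq2r|u|/i$. For every $u$ we have $\|u\|_{x_i}\leq2r|u|$. So $\|\cdot\|_x$ vanishes on the limit $M_0$ of the $M_i$ in the real Grassmannian, which has codimension $s_1$.

Let $A_i'$ be the complement of $A_i$ that is orthogonal with respect to $L$. Then $L$ pulls back to $L|_{A_i}\boxplus L|_{A_i'}$ on $A_i\times A_i'$. Let $\alpha_i\in\NS(A)_{\mathbb Q}$ be the class that pulls back to $0\boxplus L|_{A_i'}$. Both $\alpha_i$ and $L-\alpha_i$ are nef, and
\[
\vol(N\alpha_i+L)=(N+1)^{\dim A-s_2}\vol(L).
\]
The $\alpha_i$ are bounded, so they have a nef limit $\alpha$, which satisfies the same identity. Since $\alpha_i$ comes from $A/A_i$, we have $h_{\alpha_i}(x_i)=h_{\alpha_i}(g_i)\leq1/i$. For each $\eta>0$, the class $\eta L+\alpha_i-\alpha$ is nef for almost all $i$. Hence $h_\alpha(x)=0$, and the claim follows.

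Let $V$ be the closure of $x$ over $\FF_0$ and let $J$ be the group it generates. Proposition \ref{prop:thin} gives $\dim V+\codim W>\dim J$. This contradicts Lemma \ref{lem:nondeg}.
\end{proof}

\section{Counting and proofs of the main theorems}\label{sec:count}

\begin{defn}
Let $W\subseteq G$ be irreducible of codimension $s$, and let $Z\not\supseteq W$ be closed. Let $\mathfrak h\subseteq\Lie G$ be a subspace with basis $\partial_1,\dots,\partial_s$, viewed as invariant vector fields. A \emph{chart of complexity $b\geq1$} for $(W,Z,\mathfrak h)$ consists of:
\begin{enumerate}
\item an affine open set $G^\circ\subseteq G\setminus Z$ that meets $W$;
\item regular functions $f=(f_1,\dots,f_s)$ on $G^\circ$, vanishing on $W$, such that $\Theta=\det(\partial_jf_l)$ is invertible on $G^\circ$;
\item a finite tuple $a=(a_l)$ of generators of the algebra $\cO(G^\circ)$, which includes $f_1,\dots,f_s$ and $\Theta^{-1}$.
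\end{enumerate}
We require each $a_l(x+y)$ to be a quotient $R(x,y)/R'(x,y)$ with $R'(x,0)=1$. Here $R$ and $R'$ are polynomials of degree at most $b$ in $a(x)$, whose coefficients are rational functions of $y$ regular at $0$.
\end{defn}

If $\mathfrak h$ is transversal to $W$, then a chart of some complexity exists. Indeed, (1)--(3) come from local equations of $W$ at a general point. The function $a_l(x+y)$ is regular along the affine variety $G^\circ\times\{0\}$, so by the Nullstellensatz it has a denominator equal to $1$ there.

Let $\mathbb L$ be the completion of an algebraic closure of $K((t))$, with valuation $v$ normalized by $v(t)=1$. The valuation of a vector or matrix is the least valuation of an entry. For $x\in G^\circ(\mathbb L)$ put
\[
\lambda(x)=\max\{0,-v(a(x))\}.
\]
The next lemma gives the definite speed mentioned in the introduction. Its threshold depends only on the chart, and so involves $H$ only through $\Lie H$.

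\begin{lem}\label{lem:newton}
Fix a chart of complexity $b$ for $(W,Z,\Lie H)$ and put $U=W\cap G^\circ$. Let $g\in G(K[[t]])$ and $z=g(0)$. Every point $x\in U(\mathbb L)\cap(g+H(\mathbb L))$ with
\[
\lambda(x)<\frac1{(4n+6)b}
\]
is integral and reduces to a point of the finite set $U\cap(z+H)$. Distinct such points have distinct reductions.
\end{lem}

\begin{proof}
By (2), the subscheme $U'=\{f=0\}$ of $G^\circ$ is \'etale over $G/H$. In particular, $U'\cap(z+H)$ is finite.

Choose local parameters $y=(y',y'')$ at $0$, with $y''$ pulled back from $G/H$ and $y'$ dual to $\partial_1,\dots,\partial_s$. Write $\lambda=\lambda(x)$. If $v(y)\geq1/2$, then all the denominators $R'(x,y)$ are congruent to $1$. So $x+y\in G^\circ$, and expanding the quotients gives
\[
f(x+y)=\sum_{\mu\neq0}c_\mu y^\mu,\qquad v(c_\mu)\geq-(|\mu|+1)b\lambda.
\]
Let $T$ be the matrix of coefficients of $y'$ in the linear part. Its determinant is $\Theta(x)$, so $v(T^{-1})\geq-2sb\lambda$ by Cramer's rule.

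Set $y''$ equal to the coordinates of the image of $z-g$ in $G/H$, so that $v(y'')\geq1$. Consider the map
\[
y'\mapsto y'-T^{-1}f(x+y)
\]
on the ball $v(y')\geq1/2$. Each term of this series is linear in $y''$ or has degree at least $2$ in $y$. It therefore has valuation at least $1-(2s+3)b\lambda>1/2$. So the map is a contraction of the ball and has a fixed point.

For the resulting $y$, the point $x+y$ lies in $U'\cap(z+H)$, and is thus a $K$-point. As $v(y)>0$, it is the reduction of $x$. It lies in $W$ because $W$ is closed. The last assertion holds because $U'\to G/H$ is unramified.
\end{proof}

Let $(W,Z)$ be a pair and let $\dim H=\codim W$. We say that $(W,Z,H)$ has \emph{type $(b,b')$} if there are a purely inseparable isogeny $\phi\colon G\to G'$ with kernel contained in $H$ and a chart of complexity $b$ for $(\phi(W),\phi(Z),\Lie\phi(H))$, such that the map $(1:a\circ\phi)$ is given by forms of degree at most $b'$ at the generic point of $W$.

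Let $\Gamma$ be the intersection of $\overline G$ with $n-1$ hyperplanes that are generic over $K$. It is a smooth irreducible curve over an algebraically closed extension $k'$. Let $\KK$ be an algebraic closure of $k'(\Gamma)$, and let $\gamma\in G(\KK)$ be the generic point of $\Gamma$. Then $\gamma$ is generic in $G$ over $K$, and $h(\gamma)=\deg\overline G$. The set $W\cap(\gamma+H)$ consists of $\nu$ points $x_1,\dots,x_\nu$. Each has generic image in $G/H$, so each is generic in $W$ over $K$.

\begin{prop}\label{prop:count}
If $(W,Z,H)$ has type $(b,b')$, then $\Sigma_\epsilon$ is contained in a hypersurface of degree at most
\[
\frac{n(4n+6)\,bb'}{\epsilon\nu}\sum_{j=1}^\nu h(x_j).
\]
\end{prop}

\begin{proof}
Let $U$ be the part of $\phi(W)$ inside the chart. It is \'etale over $G'/\phi(H)=G/H$, and finite of degree $\nu$ over a dense open set. For $g\in G$ above this open set, let $p_1(g),\dots,p_\nu(g)$ be the points of $U\cap\phi(g+H)$. Put
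\[
\Phi(g)=\prod_{j=1}^\nu\Bigl(X_0+\sum_la_l(p_j(g))X_l\Bigr).
\]
The coefficients of $\Phi$ are rational functions on $G$, and one of them is $1$. Let $D$ be the least effective divisor on $\overline G$ that bounds their poles.

These coefficients generate $\cO(D)$ outside a set of codimension $2$, which $\Gamma$ avoids. So $\deg D$ is the height of the coefficient vector of $\Phi(\gamma)$. By Gauss's lemma,
\begin{equation}\label{eq:degD}
\deg D=\sum_jh(1:a(\phi(x_j)))\leq b'\sum_jh(x_j).
\end{equation}

Now let $z\in G(K)$, and let $g\in G(K[[t]])$ be a smooth arc through $z$ in a general direction. Its generic point lies above the open set just mentioned, and it meets $D$ with multiplicity $\mult_zD$. By Gauss's lemma again,
\[
\sum_j\lambda(p_j(g))\leq\mult_zD.
\]
Thus all but at most $(4n+6)b\mult_zD$ of the points $p_j(g)$ satisfy the hypothesis of Lemma \ref{lem:newton}. Since $\phi$ is a homeomorphism, their reductions give distinct isolated points of $(W\setminus Z)\cap(z+H)$. Hence
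\[
\nu-\nu(z)\leq(4n+6)\,b\mult_zD.
\]
Apply Lemma \ref{lem:mult} with $\mu=\epsilon\nu/((4n+6)b)$ and use \eqref{eq:degD}.
\end{proof}

\begin{lem}\label{lem:type}
There is $b=b(G,\Delta)$ with the following property. Let $(W,Z)$ be a pair of degree at most $\Delta$ over an algebraically closed extension of $K$, and let $\dim H=\codim W$. Assume that $W$ is non-degenerate, or that $\ch K=0$ and $\nu>0$. Then $(W,Z,H)$ has type $(b,b)$.
\end{lem}

\begin{proof}
Suppose that $(W_i,Z_i,H_i)$ satisfies the hypotheses but does not have type $(i,i)$. Let $(W,Z)$ be the ultraproduct of the pairs.

In characteristic zero, each $W_i\to G/H_i$ is dominant, hence generically \'etale. So $\Lie H_i$ is transversal to $W_i$, and the ultraproduct $\mathfrak h$ of these spaces is transversal to $W$. Let $\phi$ and the $\phi_i$ be the identity.

In characteristic $p$, the completions of almost all $H_i$ are graphs of power series in one fixed system of parameters at $0$. Taking the ultraproduct of each coefficient gives a smooth formal subgroup $\cF$ of dimension $\codim W$. Its Frobenius kernel $\cF_j$ is the ultraproduct of the Frobenius kernels $H_{i,j}$ of the $H_i$. Choose $j$ as in Proposition \ref{prop:transversal}. Let $\phi$ be the quotient by $\cF_j$, which is the ultraproduct of the quotients $\phi_i$ by $H_{i,j}$. Then $\mathfrak h=\Lie(\cF/\cF_j)$ is transversal to $\phi(W)$. It is the ultraproduct of the spaces $\Lie\phi_i(H_i)=\Lie(H_{i,j+1}/H_{i,j})$.

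In both cases there is a chart for $(\phi(W),\phi(Z),\mathfrak h)$. The isogeny, the chart and the map $(1:a\circ\phi)$ are described by finitely many polynomials, and the required properties are first-order conditions on their coefficients. By \L o\'s's theorem, almost all $(W_i,Z_i,H_i)$ have one fixed type. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
In the situation of (b), non-degeneracy gives $\nu\geq1$, and Theorem \ref{thm:height} gives $h(x_j)\leq c\deg\overline G$. So (b) follows from Proposition \ref{prop:count} and Lemma \ref{lem:type}. The same constant works over every algebraically closed extension of $K$.

In (a) we may assume that $H\neq G$. If $\dim W=\codim H$, use (b) with $\epsilon=1$. If $\dim W>\codim H\geq1$, extend the field and cut $W$ by a generic hyperplane. The section $W'$ is irreducible, has degree at most $\Delta$, and contains a generic point of $W$. In particular, $W'\not\subseteq Z$.

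Moreover, $W'$ is non-degenerate. If $W\to G/J$ is generically finite, then so is $W'\to G/J$. Otherwise $W\to G/J$ is dominant with positive-dimensional general fibres, and $W'$ meets a general fibre. Repeating the cut, we reach the case of complementary dimension.

The points of $G(K)$ outside $(W\setminus Z)+H$ therefore lie in a hypersurface of degree at most $C$ over an extension of $K$. By linear algebra, they lie in one over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:degree}(a), a coset of $H$ that misses $W\setminus Z$ lies in a hypersurface of degree at most $C$. Now apply Lemma \ref{lem:finite}.
\end{proof}

\section{Applications}\label{sec:appl}

We begin with torsion cosets. We use the Manin--Mumford theorem for semiabelian varieties, due to Hindry \cite{Hin}: in characteristic zero, the torsion points of a closed subvariety lie in finitely many torsion cosets contained in it. The use of a determinant to gain uniformity is familiar; compare \cite{Sca}.

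\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Take an integer $C$ as in Theorem \ref{thm:degree}. Let $F_1,\dots,F_N$ be a basis of the restrictions to $G$ of the forms of degree $C$. Then
\[
Y=\{(g_1,\dots,g_N)\in G^N\mid\det(F_j(g_l))=0\}
\]
is a proper closed subset of $G^N$. Its torsion points lie in finitely many proper algebraic subgroups $Y_1,\dots,Y_m$. Let $l(j)$ be the largest index $l$ such that $Y_j$ does not contain the $l$-th factor of $G^N$. Let $J_j\subsetneq G$ be the intersection of $Y_j$ with that factor.

Choose a finitely generated field $k\subseteq K$ over which $G$, $W$, $Z$, the $J_j$, the characters of the toric part and the endomorphisms of $A$ are defined. Then every connected algebraic subgroup is defined over $k$.

Suppose that $\zeta+H$ misses $W\setminus Z$. Then so do its conjugates over $k$. Let $B$ be the set of torsion points in their union. By Theorem \ref{thm:degree}(a), $B^N\subseteq Y$, and hence $B^N\subseteq\bigcup_jY_j$.

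We claim that $B$ is covered by at most $m$ cosets of the groups $J_j$. Membership in $Y_j$ depends only on the first $l(j)$ coordinates. Once the earlier ones are fixed, it confines the $l(j)$-th coordinate to one coset of $J_j$. If the claim failed, we could therefore choose $g_1,\dots,g_N\in B$ in turn so as to avoid every $Y_j$. This proves the claim.

Each conjugate of $\zeta+H$ is irreducible and has dense torsion points, so it lies in one of these cosets. One coset, say of $J_j$, contains a proportion at least $1/m$ of the conjugates. Then $H\subseteq J_j$, and the image of $\zeta$ in $G/J_j$ has at most $m$ conjugates over $k$.

A semiabelian variety over a finitely generated field of characteristic zero has only finitely many torsion points of bounded degree, as one sees by reducing at two closed points of different residue characteristics. So there is an integer $e\geq1$, independent of $\zeta$ and $H$, with $\zeta+H\subseteq[e]^{-1}(J_j)$. These $m$ proper subgroups form the set $\mathcal G$.
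\end{proof}

For tori in characteristic zero, the proof of Proposition \ref{prop:thin} can be carried out without limits. For effective height bounds over number fields, obtained by tropical methods, see \cite{HabE}.

\begin{prop}\label{prop:explicit}
In Theorem \ref{thm:height}, let $\ch K=0$, $G=\Gm^n$, $\dim W=d\geq1$ and $\dim H=n-d$. Then
\[
h(x)\ll_n\Delta^{d(n-d+1)+1}\,h(g).
\]
\end{prop}

\begin{proof}
If $d=n$, then $h(x)=h(g)$. So assume that $d<n$ and $h(x)>0$. All implied constants are effective and depend only on $n$. General linear projections give polynomials $f_1,\dots,f_{n-d}$ over $k$, of degree at most $\Delta$, that vanish on $W$ and have independent differentials at $x$.

We first show that every non-zero $\xi\in(\Lie G)^\vee\otimes\KK$ that annihilates $T_xW$ satisfies
\begin{equation}\label{eq:conormal}
h(x)\ll\Delta^d\,h(\xi).
\end{equation}
The point $x$ is isolated in the set of smooth points $w$ of $W_\KK$ with $\xi(T_wW)=0$. Indeed, suppose that it lay on a component $V$ of positive dimension, generating $J$. Then $\xi$ would annihilate $\Lie J$, by Lemma \ref{lem:span}. By Lemma \ref{lem:nondeg}, the map $W\to G/J$ would be dominant, hence smooth at $x$. So $T_xW+\Lie J=\Lie G$, which forces $\xi=0$.

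Near $x$, this set is cut out on $W$ by $d$ minors of the matrix formed by $\xi$ and the $df_l$ in the invariant frame. They are linear in $\xi$ and have degree at most $n\Delta$ in $w$. Consider the product of the closure of $W$ with a curve over whose function field $x$ and $\xi$ are defined. On it the minors give $d$ nef divisors, and the graph of $x$ is a component of their intersection. B\'ezout's inequality yields $h(x)\leq d\,(n\Delta)^{d-1}\Delta\,h(\xi)$. This proves \eqref{eq:conormal}.

Let $M_0$ be the real span of the characters that are trivial on $H$. It has dimension $d$. Put
\[
\delta=c_3\Delta^{-d},\qquad N=\lceil c_4\Delta\delta^{d-n}\rceil,\qquad S=S(M_0,N,\delta),
\]
where $c_3$ is small and $c_4$ is large in terms of $n$. Suppose that $Nh(g)\leq\delta h(x)$. Since $\|u\|_x=\|u\|_g$ on $M_0$, inequality \eqref{eq:slab} shows that the point $(x^u)_{u\in S}$ has height $\ll\delta h(x)$.

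After multiplication by one monomial, the monomials with exponents in $S$ have degree at most $2nN$. By Lemma \ref{lem:system}, their restrictions to $W$ span a space of dimension $\ll\Delta N^{d-1}$. On the other hand, $\#S\gg N^d\delta^{n-d}$. For $c_4$ large, some non-zero Laurent polynomial $F$ over $k$ with support in $S$ therefore vanishes on $W$.

Invariant derivations do not enlarge the support. After applying some of them, we may assume that $F$ vanishes on $W$ and that $\xi=dF(x)\neq0$. The coordinates of $\xi$ are $k$-linear combinations of the $x^u$ with $u\in S$, so $h(\xi)\ll\delta h(x)$. For $c_3$ small this contradicts \eqref{eq:conormal}. Hence $h(x)<(N/\delta)h(g)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
Let $\dim W=d\geq1$ and $\dim H=n-d$; the case $d=0$ is trivial. Take $f_1,\dots,f_{n-d}$ as in the last proof, and let $f_Z$ be an equation of $Z$ of degree at most $\Delta$. Since $\Lie H$ is transversal to $W$, the polynomial $\Theta$ does not vanish identically on $W$. Its degree is at most $n\Delta$.

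Put $G^\circ=\{\Theta f_Z\neq0\}$. Let $a$ consist of the $f_l$, the functions $\Theta^{-1}$ and $f_Z^{-1}$, and the monomials $x^u$ with $|u|_\infty\leq n\Delta$. In multiplicative notation,
\[
\Theta(xy)^{-1}=\frac{\Theta(x)^{-1}}{\Theta(x)^{-1}\Theta(xy)},
\]
and similarly for $f_Z$. So this is a chart of complexity $2$, and $(W,Z,H)$ has type $(2,b')$ with $b'\ll_n\Delta$.

Propositions \ref{prop:count} and \ref{prop:explicit} give Theorem \ref{thm:degree}(b) with $C\ll_n\Delta^{d(n-d+1)+2}$, and $d(n-d+1)\leq(n+1)^2/4$. Part (a) follows as before. Finally, suppose that a non-zero polynomial of degree at most $C$ vanishes on a coset of $H$. By linear independence of characters, two of its monomials agree on $H$. This gives the description of $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arbitrary}]
By Lemma \ref{lem:type} and Proposition \ref{prop:count}, it suffices to show that $\sum_jh(x_j)\ll_{G,\Delta}\deg H$. In the Segre embedding of $\overline G^3$, the variety
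\[
\{(x,g,x-g)\mid x\in W,\ g\in\Gamma\cap G\}
\]
has degree bounded in terms of $G$ and $\Delta$, while $G\times G\times H$ has degree $\ll_G\deg H$. The components of their intersection that dominate $\Gamma$ are curves. Their total degree with respect to the first factor is $\sum_jh(x_j)$. B\'ezout's inequality gives the bound.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $G=\Gm^n$, in any characteristic.
\begin{enumerate}
\item Theorem \ref{thm:degree}(a) fails for every degenerate $W$, whatever the constant. Take a subtorus $J$ such that the image of $W$ in $G/J$ has dimension less than $\min\{\dim W,\codim J\}$. If $\dim J\geq\codim W$, put $H=J$. Otherwise, let $H\supseteq J$ be a subtorus of dimension $\codim W$. In both cases $W+H$ is not dense, so its complement lies in no hypersurface.
\item The factor $1/\epsilon$ in Theorem \ref{thm:degree}(b) cannot be improved. Let $W=\{x+y=1\}\subseteq\Gm^2$, let $Z=\{x=x_0\}$ with $x_0\neq0,1$, and let $H=\{x^my=1\}$ with $m\geq1$. Then $\nu=m+1$. The coset through $(x_0,1-x_0)$ lies in $\Sigma_\epsilon$ for $\epsilon=1/(m+1)$, and it is an irreducible curve of degree $m+1$.
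\item For $n\geq2$ and an integer $\Delta=m+1\geq2$, one must have $C\geq(\Delta-1)^{n-1}$. Let $t_1,\dots,t_n\in K$ be distinct, and let $W$ be the curve given by
\[
y_j=(t-t_j)(t-t_{j+1})^m\quad(j<n),\qquad y_n=t-t_n.
\]
It is non-degenerate of degree $m+1$. The character $\prod_jy_j^{(-m)^{j-1}}$ restricts to $t-t_1$, so it omits the value $t_2-t_1$ on $W$. The corresponding coset is an irreducible hypersurface of degree at least $m^{n-1}$.
\end{enumerate}
\end{rem}

\end{document}
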